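\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}

\begin{document}

\title{A short proof that Gessel walks have an algebraic generating function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05A15}
\keywords{Lattice walks, Gessel walks, generating function, algebraic series, kernel method.}

\begin{abstract}
Bostan and Kauers showed that the series counting quarter plane walks with steps
$\leftarrow,\swarrow,\nearrow,\rightarrow$ by length and endpoint is algebraic. We give a
self-contained proof of about two pages, in which every calculation is done by hand. One
substitution in the kernel equation exhibits the three roots of a cubic polynomial, and one
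differentiation determines the discriminant of that polynomial.
\end{abstract}

\maketitle

\section{Introduction}

Fix a finite set of steps in $\mathbb Z^2$, and count the walks from the origin according to
their length and their endpoint. The nature of the resulting generating function depends on
where the walks may go. It is rational for the whole plane and algebraic for a half-plane.
For the quarter plane it need not even be D-finite~\cite{BP03}. When Bousquet-M\'elou and
Mishna~\cite{BM10} classified the quarter plane walks with steps in $\{-1,0,1\}^2$, they
singled out 23 step sets as candidates for D-finiteness, and solved all but one.

The exception was $\{\leftarrow,\swarrow,\nearrow,\rightarrow\}$. A walk with these steps that
starts at $(0,0)$ and stays in $\N^2$ is called a \emph{Gessel walk}. Let $g(n;i,j)$ count the
Gessel walks with $n$ steps and endpoint $(i,j)$, and put
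\[
 G(t;x,y)=\sum_{n,i,j\ge0}g(n;i,j)\,x^iy^jt^n\in\Q[x,y][[t]].
\]
The first result on this series was the proof, by Kauers, Koutschan and Zeilberger, of a
formula that Gessel had conjectured.

\begin{thm}\label{thm:kkz}\cite{KKZ09}
$\displaystyle G(t;0,0)=\sum_{n\ge0}\frac{(5/6)_n(1/2)_n}{(5/3)_n(2)_n}(4t)^{2n}$.
\end{thm}

Our subject is the theorem that Bostan and Kauers obtained soon afterwards.

\begin{thm}\label{thm:main}\cite{BK10}
The series $G(t;x,y)$ is algebraic over $\Q(t,x,y)$.
\end{thm}

Their proof rests on very large computer calculations. Bostan, Kurkova and
Raschel~\cite{BKR17} later gave a proof by elliptic functions, which also appear in Budd's
approach to Theorem~\ref{thm:kkz}~\cite{Budd20}. Closest to the present article are two proofs
by formal power series. Both derive a cubic equation that contains three unknown series in~$t$,
and then show that these series are algebraic. Bousquet-M\'elou~\cite{BM16} obtains the cubic
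from four substitutions in the kernel equation and repeated extractions of nonnegative parts.
She finds the unknown series by elimination, on a computer, from three polynomial equations.
The proof of Bernardi, Bousquet-M\'elou and Raschel~\cite[\S3]{BBR21}, the shortest we know of,
obtains the cubic from Tutte's invariants. It then appeals to the theory of equations with one
catalytic variable~\cite{BJ06}. Both proofs substitute series with a pole at $t=0$ into~$G$,
which requires estimates on its support.

\medskip
We simplify both halves of this plan. For the first, we write down the three roots of the
cubic. A single substitution shows that two evident symmetries permute them, and this
forces the form of the coefficients. For the second, we observe that the discriminant of the
cubic is completely explicit. The elimination then reduces to the condition for a quadratic
polynomial to be a square. The proof needs no computer, no analysis and no support estimates,
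and it uses neither Theorem~\ref{thm:kkz} nor any other result of the papers cited.

Several ingredients are borrowed. Up to a shift, the cubic equation is that
of~\cite{BM16}, where symmetric functions (of the two roots of the kernel) are also the main
tool. The three points at which its discriminant vanishes were found there too, by the
generalization~\cite{BJ06} of Brown's quadratic method~\cite{Brown65}. Our series $A$ and $w$
are invariants in the sense of~\cite{BBR21}, and Lemma~\ref{lem:sym} is a variant of the
invariant lemma of that paper. Forming symmetric combinations of the branches of an unknown
function is also a standard device for the $O(n)$ matrix model~\cite{EZ92}.

\medskip
From now on we drop the argument $t$ and write $G(x,y)$. The ring of Laurent series in $t$ over
a ring $R$ is denoted by $R((t))$. A \emph{constant} is an element of $\Q((t))$, and a prime
denotes the derivative with respect to~$x$. All substitutions are of one kind: in a series of
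$\Q[x,y]((t))$, the variables $x$ and $y$ are replaced by power series in~$t$. Division by
a fixed power of $x$ does no harm, provided that the series replacing $x$ is nonzero.

\section{A Warm-Up: Kreweras walks}

We first show the two halves of the plan on the step set $\{\leftarrow,\downarrow,\nearrow\}$,
where a quadratic equation takes the place of the cubic. The argument is essentially that
of~\cite{BBR21}, and Section~\ref{sec:gessel} does not depend on it. Let $F(x,y)$ be the
analogue of $G(x,y)$ for these steps.

\begin{thm}\cite{Gessel86}
The series $F(x,y)$ is algebraic over $\Q(t,x,y)$.
\end{thm}

\begin{proof}
Removing the last step of a walk, and using $F(0,y)=F(y,0)$, we get
\begin{equation}\label{eq:krew}
 xy\Bigl(1-t\bigl(\tfrac1x+\tfrac1y+xy\bigr)\Bigr)F(x,y)=xy-txF(x,0)-tyF(y,0).
\end{equation}
The power series $Y$ defined by $Y=t(1+Y/x+xY^2)$ satisfies $1/x+1/Y+xY=1/t$. Put
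\[
 A(x)=\frac1x-\frac1{2t}+txF(x,0),\qquad w(x)=x+\frac1{tx}-\frac1{x^2}.
\]
Setting $y=Y$ in~\eqref{eq:krew} gives $A(Y)=-A(x)$, and we have $w(x)=x+Y+1/(xY)=w(Y)$. So
$\Phi=A^2+w$ satisfies $\Phi(x)=\Phi(Y)$. The negative powers of $x$ cancel in $\Phi$, that is,
$\Phi=\sum_n p_n(x)t^n$ with polynomials~$p_n$. If $p_m$ were the first of positive degree,
comparing coefficients of $t^m$ would give $p_m(x)=p_m(0)$. Hence
\[
 A(x)^2+w(x)=c\quad\text{for some constant } c.
\]

To find $c$, differentiate: $2AA'+w'=0$. At the power series $\xi$ defined by
$\xi=t(2+\xi^3)$ we have $w'(\xi)=0$, whereas $A'(\xi)=-\xi^{-2}+O(t)\ne0$. Thus $A(\xi)=0$,
and $c=w(\xi)$ is algebraic. So are $A(x)$, $F(x,0)$ and, by~\eqref{eq:krew}, $F(x,y)$.
\end{proof}

\section{Gessel walks}\label{sec:gessel}

A Gessel walk can be extended by any of the four steps, except that $\leftarrow$ is forbidden
on the $y$-axis and $\swarrow$ on both axes. This gives the \emph{kernel equation}
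\begin{equation}\label{eq:K}\tag{K}
 xy\Bigl(1-t\bigl(x+\tfrac1x+xy+\tfrac1{xy}\bigr)\Bigr)G(x,y)
 =xy-tG(x,0)-t(1+y)G(0,y)+tG(0,0).
\end{equation}
Let $Y=t+O(t^2)$ be the unique solution in $\Q[x,1/x][[t]]$ of
$Y=t\bigl(1+(x+1/x)Y+Y^2\bigr)$. It is unchanged by $x\mapsto1/x$, it is invertible in
$\Q[x,1/x]((t))$, and
\begin{equation}\label{eq:Y}
 x+\frac1x+Y+\frac1Y=\frac1t.
\end{equation}
Define
\[
 A(x)=\frac1x+tG(x,0),\qquad
 w(x)=\Bigl(x+\frac1x\Bigr)\Bigl(\frac1t-x-\frac1x\Bigr)
     =\Bigl(x+\frac1x\Bigr)\Bigl(Y+\frac1Y\Bigr).
\]
The proof has two steps, carried out in Sections~\ref{sec:sym} and~\ref{sec:diff}.
\begin{enumerate}
\item[(I)] \emph{Symmetrize}, to show that there are constants $a,b,c$ with
\begin{equation}\label{eq:cubic}
 A(x)^3+aA(x)^2+\bigl(w(x)+b\bigr)A(x)+c=0.
\end{equation}
\item[(II)] \emph{Differentiate}, to show that $a,b,c$ are algebraic over $\Q(t)$.
\end{enumerate}

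\begin{proof}[Proof of Theorem~\ref{thm:main} from \textup{(I)} and \textup{(II)}]
By (I) and (II), $A(x)$ is algebraic, hence so is $G(x,0)$. The coefficient of $x^{-2}$
in~\eqref{eq:cubic} gives
\begin{equation}\label{eq:a}
 2tG(0,0)+a+1/t=0,
\end{equation}
so $G(0,0)$ is algebraic. Let $X\in\Q[y,1/y][[t]]$ be the nonzero algebraic series defined by
$X=t(1+y)(1/y+X^2)$. Setting $x=X$ in~\eqref{eq:cubic} shows that $G(X,0)$ is algebraic.
Setting $x=X$ in~\eqref{eq:K} cancels the left side, and shows that $G(0,y)$ is algebraic.
Now every term on the right of~\eqref{eq:K} is algebraic, and therefore so is $G(x,y)$.
\end{proof}

\subsection{Symmetrizing}\label{sec:sym}

Equation~\eqref{eq:Y} is preserved by $x\mapsto1/x$ and by the exchange of $x$ and $Y$, and so
is~$w$. The following lemma says that few other expressions have both symmetries.

\begin{lem}\label{lem:sym}
Let $S\in\Q[x,y]((t))$ satisfy $S(x,y)=S(y,x)$. If $S(x,Y)/(xY)$ is unchanged by
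$x\mapsto1/x$, then it equals $S(0,0)\,w(x)$ plus a constant.
\end{lem}

\begin{proof}
The polynomial $S=(1+x^2)(1+y^2)$ gives $S(x,Y)/(xY)=w(x)$. After subtracting a constant
multiple of it, we may assume that $S(0,0)=0$. The coefficient of each power of $t$ in $S$ is
then a linear combination of products $(x+y)^i(xy)^j$ with $(i,j)\ne(0,0)$.

Put $s=x+Y$. By~\eqref{eq:Y},
\[
 \frac{s}{xY}=\frac1t-s,\qquad\text{and so}\qquad xY=\frac{ts}{1-ts}.
\]
Hence $s^i(xY)^{j-1}\in t^{-1}\Q[s][[t]]$ whenever $(i,j)\neq(0,0)$: use the first formula if
$j=0$ and the second if $j\ge1$. It follows that
\[
 \frac{S(x,Y)}{xY}=\sum_{n\ge n_0}p_n(s)\,t^n
\]
for some polynomials $p_n$ over $\Q$. Suppose that one of them has positive degree, and let
$p_m$ be the first. Since $s=x+O(t)$, the coefficient of $t^m$ in $S(x,Y)/(xY)$ is $p_m(x)$.
The hypothesis gives $p_m(x)=p_m(1/x)$, which is impossible. So the sum is a constant.
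\end{proof}

Now replace $(x,y)$ by $(1/x,\,xY)$ in~\eqref{eq:K}. The left side vanishes by~\eqref{eq:Y},
and what remains is
\[
 A(1/x)=E(x,Y),\qquad\text{where}\quad E(x,y)=x+y+tG(0,0)-t(1+xy)G(0,xy).
\]
The key point is that \emph{$E$ is symmetric in $x$ and $y$}. Note also that $E(0,0)=0$.

Consider the polynomial
\[
 \Pi(T)=\bigl(T-A(x)\bigr)\bigl(T-A(1/x)\bigr)\bigl(T-A(Y)\bigr).
\]
It is unchanged by $x\mapsto1/x$, which exchanges the first two factors and fixes the third.
It also equals $S(x,Y)/(xY)$ for
\[
 S(x,y)=\bigl(xT-1-txG(x,0)\bigr)\bigl(T-E(x,y)\bigr)\bigl(yT-1-tyG(y,0)\bigr).
\]
This $S$ is symmetric in $x$ and $y$, and $S(0,0)=T$. By Lemma~\ref{lem:sym}, applied to the
coefficient of each power of $T$, there are constants $a,b,c$ such that
\[
 \Pi(T)=T^3+aT^2+\bigl(w(x)+b\bigr)T+c.
\]
Since $\Pi(A(x))=0$, this proves (I).

\subsection{Differentiating}\label{sec:diff}

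Write $P(T,W)=T^3+aT^2+(W+b)T+c$, so that~\eqref{eq:cubic} reads $P(A,w)=0$. Its derivative
with respect to $x$ is
\[
 \frac{\partial P}{\partial T}(A,w)\,A'+A\,w'=0,\qquad\text{where}\quad
 w'=\Bigl(1-\frac1{x^2}\Bigr)\Bigl(\frac1t-2x-\frac2x\Bigr).
\]
Now $w'$ vanishes at three nonzero power series: $x_1=1$, $x_2=-1$, and the series $x_3$
defined by $x_3=2t(1+x_3^2)$. On the other hand, $A'(x_k)=-x_k^{-2}+O(t)\ne0$. Therefore
$A(x_k)$ is a multiple root of $P(T,w_k)$, where the values $w_k=w(x_k)$ are
\[
 w_1=\frac2t-4,\qquad w_2=-\frac2t-4,\qquad w_3=\frac1{4t^2}.
\]

To exploit this, remove the quadratic term of $P$. With $\alpha=b-a^2/3$, $d=3c-a^3/9$ and
$p=W+\alpha$, we have
\[
 P(T-a/3,W)=T^3+pT-\tfrac13(ap-d).
\]
Up to sign, the discriminant of this cubic is $4p^3+3(ap-d)^2$. It has degree three in $p$,
and we have just found three distinct roots of it, namely $p=\alpha+w_k$. Hence
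\begin{equation}\label{eq:disc}
 4p^3+3(ap-d)^2=4\,(p^3-e_1p^2+e_2p-e_3),
\end{equation}
where $e_1,e_2,e_3$ are the elementary symmetric functions of
$\alpha+w_1$, $\alpha+w_2$, $\alpha+w_3$. Comparing coefficients, we obtain
\begin{equation}\label{eq:e}
 3a^2=-4e_1,\qquad 3ad=-2e_2,\qquad 3d^2=-4e_3,\qquad\text{and so}\qquad 4e_1e_3-e_2^2=0.
\end{equation}
Here $e_1,e_2,e_3$ are polynomials in $\alpha$ over $\Q(t)$, with leading terms $3\alpha$,
$3\alpha^2$, $\alpha^3$. The last equation in~\eqref{eq:e} thus has leading term $3\alpha^4$,
so $\alpha$ is algebraic over $\Q(t)$. The first and third equations show that $a$ and $d$ are
algebraic, and then so are $b$ and~$c$. This proves (II), and the proof of
Theorem~\ref{thm:main} is complete.

\subsection{Consequences}

The proof also yields explicit equations. The one for walks returning to the origin is a
restatement of~\eqref{eq:e}.

\begin{cor}\label{cor:exc}
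Let $z=16t^2$ and $h=1+2t^2G(0,0)$. Then
\[
 27h^8-18(1+14z+z^2)h^4-8(1+z)(1-34z+z^2)h^2-(1+14z+z^2)^2=0.
\]
\end{cor}

\begin{proof}
By~\eqref{eq:a} we have $h=-ta$, so by~\eqref{eq:e} the three series $4t^2(\alpha+w_k)$ have
mean $-h^2$. Their deviations from the mean are $\pm8t-(1+z)/3$ and $2(1+z)/3$. The elementary
symmetric functions of these deviations are
\[
 0,\qquad \kappa=-\tfrac13(1+14z+z^2),\qquad \lambda=\tfrac2{27}(1+z)(1-34z+z^2).
\]
The homogeneous relation $4e_1e_3=e_2^2$ therefore becomes
$12h^2(h^6+\kappa h^2-\lambda)=(3h^4+\kappa)^2$, which is the stated equation.
\end{proof}

Written in terms of $G(0,0)$ and divided by $256t^2$, this is the equation that Bostan and
Kauers found by automated guessing~\cite[Cor.~2]{BK10}. They check there that its only power
series solution is the hypergeometric series of Theorem~\ref{thm:kkz}. Together with that
check, Corollary~\ref{cor:exc} recovers Gessel's formula.

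Geometrically, \eqref{eq:disc} says that a line meets the elliptic curve $V^2=\prod_k(W-w_k)$
three times at one point. That point has order three. Points of order three also occur in the
analytic treatments of Gessel walks~\cite{KR11,BKR17}.

\begin{cor}
Over $\Q(t,x,y)$, the series $G(x,0)$ and $G(0,y)$ have degree at most $24$, and $G(x,y)$ has
degree at most $72$.
\end{cor}

\begin{proof}
By~\eqref{eq:a} and Corollary~\ref{cor:exc}, the field $\mathbb K=\Q(t,a)=\Q(t,G(0,0))$ has
degree at most $8$ over $\Q(t)$, and $a\ne0$. The first two equations in~\eqref{eq:e} show
that $\mathbb K$ contains $\alpha$ and $d$, hence $b$ and~$c$. By~\eqref{eq:cubic}, $G(x,0)$
has degree at most $3$ over $\mathbb K(x)$. Next, the equation defining $X$ gives
$1/X+Xy=y/(t(1+y))$. With~\eqref{eq:K}, it follows that
\[
 A(X)=\frac y{t(1+y)}+tG(0,0)-t(1+y)G(0,y),\qquad
 w(X)=\frac y{t^2(1+y)^2}+y+\frac1y-2.
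\]
So~\eqref{eq:cubic} at $x=X$ shows that $G(0,y)$ has degree at most $3$ over $\mathbb K(y)$.
By~\eqref{eq:K}, the degree of $G(x,y)$ is at most $8\cdot3\cdot3$.
\end{proof}

The bound $72$ is the exact degree~\cite{BK10,BM16}.

\end{document}
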